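\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[centering,text={15.5cm,23cm}]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}

\begin{document}

\title{Mirror Markov numbers are positive and distinct}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mirror Markov numbers are polynomials in $q$ which specialize to the Markov numbers at $q=1$. They are due to Bittmann, Jouteur, Kantarc{\i} O\u{g}uz, Molander and Y{\i}ld{\i}r{\i}m, who conjectured that their coefficients are positive and that a mirror Markov triple is determined by its entry of largest degree. We prove both conjectures, and we show that the coefficients are unimodal.

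We also study uniqueness after $q$ is replaced by a number. The analogue of Frobenius' uniqueness conjecture for the underlying deformed Markov equation turns out to be true for every positive rational $q$ other than $1$, $2^{\pm1}$ and $3^{\pm1}$. The case $q=1$ is the classical conjecture, which remains open.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and Summary}

Markov triples are the positive integer solutions of $x^2+y^2+z^2=3xyz$. All of them arise from $(1,1,1)$ by the mutation $xx'=y^2+z^2$. Frobenius conjectured in 1913 that a Markov triple is determined by its largest entry, see \cite{A}. In this paper we prove a positivity theorem and two uniqueness theorems for a deformation of these triples.

Set $k=q+q^{-1}$ and consider the equation
\begin{equation}\label{eq-markov}
X^2+Y^2+Z^2+k(XY+YZ+ZX)=3(1+k)XYZ.
\end{equation}
It is quadratic in $X$, and the second root $X'$ satisfies
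\begin{equation}\label{eq-vieta}
X+X'=3(1+k)YZ-k(Y+Z),\qquad XX'=Y^2+kYZ+Z^2.
\end{equation}
We call a solution a \emph{squared triple} if it is obtained from $(1,1,1)$ by such moves and permutations. Its entries lie in $\ZZ[k]$. They become Markov numbers at $k=0$ and squares of Markov numbers at $q=1$. As in the classical case, the entries $M_{a,b}$ are indexed by the set
$$\Sigma=\{(a,b)\in\ZZ^2 : a\ge b\ge 0,\ \gcd(a,b)=1\},$$
see Section~\ref{sec-tree}. For integers $k\ge0$, Equation~\eqref{eq-markov} was studied by Gyoda--Matsushita \cite{GMat}, and for $k=1$ by Banaian--Sen \cite{BS}.

Write $\bar f(q)=f(q^{-1})$. Bittmann, Jouteur, Kantarc{\i} O\u{g}uz, Molander and Y{\i}ld{\i}r{\i}m \cite{BJKMY} found that every $M_{a,b}$ is a norm $m\bar m$, and that the factors $m$ obey a mutation rule of their own. We use the rule in a form that needs no normalization. Two Laurent polynomials are \emph{equivalent} if they are related by the operations $f\mapsto\pm q^jf$ and $f\mapsto\bar f$.

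\begin{definition}\label{def-mirror}
Let $(x,y,z)$ be an unordered triple of equivalence classes in $\ZZ[q^{\pm1}]$, with norms $X=x\bar x$, $Y=y\bar y$, $Z=z\bar z$. A triple $(x',y,z)$ is a \emph{mirror mutation} of it if, for suitable representatives,
\begin{equation}\label{eq-mutation}
xx'=Y+qZ.
\end{equation}
The triples obtained from $(1,1,1)$ by mirror mutations are the \emph{mirror triples}. Their entries are the \emph{mirror Markov numbers}.
\end{definition}

The norm of \eqref{eq-mutation} is the second relation in \eqref{eq-vieta}, and at $q=1$ it is the classical mutation. There is one mirror Markov number $m_{a,b}$ for each $(a,b)\in\Sigma$. We represent it by a polynomial with non-zero constant term and positive value at $q=1$. This polynomial is unique up to reversing its coefficients. The deformations of $1,2,5,13,29$ are
$$1,\quad 1+q,\quad 1+2q+2q^2,\quad 2+4q+5q^2+2q^3,\quad 3+8q+10q^2+6q^3+2q^4.$$

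\begin{theorem}\label{thm-main}
\leavevmode
\begin{enumerate}
\item The polynomial $m_{a,b}$ has degree $a+b-1$. Its $a+b$ coefficients are positive and form a unimodal sequence.
\item Different elements of $\Sigma$ give inequivalent polynomials. A mirror triple is determined by its entry of largest degree.
\end{enumerate}
\end{theorem}

This proves Conjectures~6.2 and~6.3 of \cite{BJKMY}. Unimodality is not part of those conjectures.

Distinct polynomials can of course take the same value. The statement that corresponds to Frobenius' conjecture is therefore the following stronger one.

\begin{theorem}\label{thm-values}
Let $q$ be a positive rational number other than $1,2,3,\frac12,\frac13$, and let $k=q+q^{-1}$. Then the numbers $M_{a,b}(k)$, $(a,b)\in\Sigma$, are pairwise distinct. A squared triple is determined by its largest entry at this value of $q$.
\end{theorem}

In particular, uniqueness holds for every integer $q\ge4$. Theorem~\ref{thm-general} gives a version for real $k\ge0$. Some arithmetic hypothesis is necessary, because uniqueness fails for a suitable real $q>1$, see Appendix~\ref{app}.

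\subsection*{Steps of the proof and auxiliary results}
Steps \emph{(1)}--\emph{(3)} give positivity and steps \emph{(4)}--\emph{(5)} give uniqueness.
\smallskip

\emph{(1) Mirror mutation to braid action.}
We let the free group on three letters act on $\ZZ[k]^2$, each letter having eigenvalues $q^{\pm1}$. Proposition~\ref{prop-braid} identifies mirror mutation with the Hurwitz action of the braid group. It expresses every mirror Markov number as
$$m=A+qB,$$
where $(A,B)\in\ZZ[k]^2$ is the image of a fixed vector under an explicit product of matrices.
\smallskip

\emph{(2) Simple loops to square-free words.}
The words that occur describe simple loops in a punctured disc. This restricts the matrix products to two alternating kinds of steps, with a prescribed start (Lemma~\ref{lem-normal}).
\smallskip

\emph{(3) An invariant cone.}
These steps preserve a cone of pairs of symmetric unimodal Laurent polynomials (Lemma~\ref{lem-cone}).
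\smallskip

\emph{(4) Valuations are linear in the label.}
The polynomial $3(1+k)M_{a,b}-k$ has leading term $2^{a-b}3^bk^{a+b}$, which already gives Theorem~\ref{thm-main}(2). For most non-integral rational $k$, a $p$-adic valuation of its value is a linear function of $(a,b)$. Two labels with the same value then lie on a line of known slope.
\smallskip

\emph{(5) Monotonicity along lines.}
Over the reals the same numbers define a strictly convex norm (Proposition~\ref{prop-norm}). We show that this norm is strictly monotone along the lines found in step~\emph{(4)}.

\begin{remark}
Several ingredients have earlier sources. The matrices in step \emph{(1)} describe a sphere with one cusp and three holes or orbifold points, as in Chekhov--Shapiro \cite{CS}. Gyoda--Maruyama--Sato \cite{GMS} use such monodromy matrices, together with continued fractions, for the numbers $M_{a,b}$ at integers $k$. The square-freeness in step \emph{(2)} is known \cite{Be,BD}, and we include a proof.

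For $k=0$ the norm in step \emph{(5)} is that of McShane--Rivin \cite{MR}. McShane \cite{McS} and Gaster \cite{Ga} derived monotonicity of Markov numbers along lines from it. See \cite{LLRS} for another approach, and \cite{Ba,O} for generalized Markov numbers. What we add for Theorem~\ref{thm-values} is the combination of this monotonicity with a $p$-adic valuation.
\end{remark}

\begin{remark}
Earlier uniqueness results are of a different kind. For integers $k$, Gyoda--Maruyama \cite{GMar} treat triples whose largest entry is a suitable prime power. For one-holed tori, McShane--Parlier \cite{MP} show that the lengths of simple geodesics are distinct for a generic metric. Polynomial uniqueness for another $q$-deformation of Markov numbers is discussed in \cite{EJMO}.
\end{remark}

\begin{remark}
Our method needs a prime at which $k$ is not integral. It says nothing about integers $k$, and so nothing about Frobenius' conjecture itself. We also leave open the values $q=2^{\pm1}$ and $q=3^{\pm1}$.
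\end{remark}

The examples in Appendix~\ref{app} suggest a strengthening of Theorem~\ref{thm-main}(1).

\begin{question}
Are the coefficients of $m_{a,b}$ log-concave?
\end{question}

\section{The Markov tree and its labels}\label{sec-tree}

\subsection{Labels}
A \emph{superbase} is a set $\{\pm u,\pm v,\pm(u+v)\}$, where $(u,v)$ is a basis of $\ZZ^2$. Two superbases are adjacent if one arises from the other by replacing $u+v$ with $u-v$. The resulting graph is the trivalent tree dual to the Farey tessellation, and the superbases containing a given vector form a path in it. There is therefore a unique family of polynomials $M_w=M_{-w}\in\ZZ[k]$, indexed by primitive vectors, such that
$$M_{1,0}=M_{0,1}=M_{1,-1}=1$$
and such that adjacent superbases carry triples related by \eqref{eq-vieta}.

The root superbase has a dihedral symmetry group of order $12$. This group preserves the family, and $\Sigma$ is a fundamental domain for its action on primitive vectors. In particular $M_{a,b}=M_{b,a}$. Up to symmetry, a superbase is determined by the vector $w\in\Sigma$ that is created last on the way from the root. We call $w$ its \emph{new label}, and we assign $(1,0)$ to the root. The Stern--Brocot construction in the basis $(1,0),(1,1)$ gives the following induction principle.
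\begin{equation}\label{eq-induction}
\parbox{.82\textwidth}{Every $w\in\Sigma$ other than $(1,0),(1,1),(2,1)$ equals $u+v$ for a basis $(u,v)$ with $u,v,u-v\in\Sigma$.}
\end{equation}

It is convenient to work with
$$T_w:=3(1+k)M_w-k.$$
For a basis $(u,v)$, the first relation in \eqref{eq-vieta} becomes
\begin{equation}\label{eq-trace}
T_{u+v}+T_{u-v}=T_uT_v-k^2-2k.
\end{equation}
The first values are
\begin{equation}\label{eq-first}
T_{1,0}=2k+3,\qquad T_{1,1}=3k^2+8k+6,\qquad T_{2,1}=6k^3+24k^2+32k+15.
\end{equation}

\begin{lemma}\label{lem-leading}
For $(a,b)\in\Sigma$, the leading term of $T_{a,b}$ is $2^{a-b}3^bk^{a+b}$. In particular $\deg_kM_{a,b}=a+b-1$.
\end{lemma}

\begin{proof}
This holds for the labels in \eqref{eq-first}. For any other label write $(a,b)=u+v$ as in \eqref{eq-induction}. By induction, $T_uT_v$ has the asserted leading term. Its degree exceeds $2$ and also exceeds $\deg T_{u-v}$, so \eqref{eq-trace} gives the claim.
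\end{proof}

\begin{lemma}\label{lem-valuation}
Let $k\in\QQ$, let $p$ be a prime and set $\nu=-\operatorname{ord}_p$. Let $\Lambda$ be a linear form on $\ZZ^2$ which is positive on $(1,0)$ and $(1,1)$. Assume that $\nu(T_w)=\Lambda(w)$ for the three labels in \eqref{eq-first} and that $\nu(k^2+2k)\le\Lambda(2,1)$. Then $\nu(T_w)=\Lambda(w)$ for all $w\in\Sigma$.
\end{lemma}

\begin{proof}
Let $w=u+v$ be as in \eqref{eq-induction}. Then $w-(2,1)$ is a non-zero combination of $(1,0)$ and $(1,1)$ with non-negative coefficients, so $\Lambda(w)>\Lambda(2,1)$. Also $\Lambda(w)>\Lambda(u-v)$. By induction, $\nu(T_uT_v)=\Lambda(w)$ is strictly larger than $\nu(T_{u-v})$ and $\nu(k^2+2k)$. Now apply \eqref{eq-trace}.
\end{proof}

\subsection{Mirror mutation is unambiguous}
Since $Z+qY=q\,\overline{(Y+qZ)}$, Definition~\ref{def-mirror} is symmetric in $y$ and $z$. It is also symmetric in $x$ and $x'$. The norms of a mirror triple form a squared triple.

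\begin{lemma}\label{lem-unique}
A mirror triple has at most one mirror mutation at each entry.
\end{lemma}

\begin{proof}
The entries of a squared triple are pairwise coprime in the factorial ring $\ZZ[q^{\pm1}]$. Indeed, a prime that divides two of them divides the third by \eqref{eq-markov}. By \eqref{eq-vieta} it then divides the entries of every squared triple, including $(1,1,1)$.

The only possible ambiguity in \eqref{eq-mutation} is that both $x$ and $\bar x$ divide $Y+qZ$. In that case $x$ divides $Y+qZ$ and $Y+q^{-1}Z$, hence $(q^2-1)Z$, and hence $q^2-1$. Then $\bar x$ is a unit multiple of $x$, and the two quotients are equivalent.
\end{proof}

Proposition~\ref{prop-braid} will show that the mutations exist. Following the tree from the root, we then obtain a well-defined class $m_w$ for every primitive $w$, with $m_w\bar m_w=M_w$. This assignment is again invariant under the dihedral group.

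\section{Monodromy matrices and the braid action}\label{sec-braid}

\subsection{The representation}
Set $\kappa=1+k$ and
$$g=\begin{pmatrix}0&-1\\1&k\end{pmatrix},\qquad
\rho=\begin{pmatrix}0&-1\\1&-1\end{pmatrix},\qquad
\tau=\rho^{-1}g=\begin{pmatrix}1&\kappa\\0&1\end{pmatrix}.$$
These matrices have determinant one, and $\rho^3=1$. They act on column vectors in $\ZZ[k]^2$, which we write as pairs. The vector $e=(1,0)$ is fixed by $\tau$.

Define $\ell(A,B)=A+qB$. Then $\ell(gu)=q\,\ell(u)$. For $u=(A,B)$ and $u'=(A',B')$ we have
\begin{equation}\label{eq-polar}
\ell(u)\,\overline{\ell(u')}=\det(u,gu')-q\det(u,u'),
\end{equation}
since both sides equal $AA'+q^{-1}AB'+qBA'+BB'$.

Let $F$ be the free group on $x_1,x_2,x_3$, with indices taken modulo $3$. Define $\phi\colon F\to SL_2(\ZZ[k])$ by $\phi(x_j)=\rho^{-j}g\rho^j$. For $\pi=x_1x_2x_3$ we get $\phi(\pi)=\tau^3$, and so
\begin{equation}\label{eq-fixed}
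\phi(\pi)e=e.
\end{equation}

For a conjugate $h=\omega x_j\omega^{-1}$ of a generator, set
$$G_h=\rho^j\phi(\omega)^{-1},\qquad m(h)=\ell(G_he),\qquad M(h)=\det(e,\phi(h)e).$$
The element $\omega$ is unique up to right multiplication by a power of $x_j$. This changes $G_h$ by a power of $g$ on the left, so $m(h)$ is well defined up to a power of $q$. We have $\phi(h)=G_h^{-1}gG_h$, and \eqref{eq-polar} with $u=u'=G_he$ gives $M(h)=m(h)\overline{m(h)}$.

\subsection{Hurwitz triples}
A \emph{Hurwitz move} replaces two neighbouring entries $(h,h')$ of an ordered triple by $(h',h'^{-1}hh')$. A \emph{Hurwitz triple} is a triple obtained from $(x_1,x_2,x_3)$ by Hurwitz moves and their inverses. Its entries are conjugates of generators and their product is $\pi$. We write $\mathcal S\subset F$ for the set of all entries of Hurwitz triples.

\begin{proposition}\label{prop-braid}
Every mirror triple has the form $(m(h_1),m(h_2),m(h_3))$ for a Hurwitz triple $(h_1,h_2,h_3)$, and it admits a mirror mutation at each entry.
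\end{proposition}

\begin{proof}
Let $(h_1,h_2,h_3)$ be a Hurwitz triple, and set $H_i=\phi(h_i)$ and $h_1'=h_2^{-1}h_1h_2$. We may take $G_{h_1'}=G_{h_1}H_2$. Then \eqref{eq-polar} gives
$$m(h_1)\,\overline{m(h_1')}=\det(e,H_1H_2e)-q\det(e,H_2e).$$
By \eqref{eq-fixed},
$$\det(e,H_1H_2e)=\det(H_1H_2H_3e,H_1H_2e)=\det(H_3e,e)=-M(h_3).$$
We conclude that
$$m(h_1)\,\overline{m(h_1')}=-\bigl(M(h_3)+qM(h_2)\bigr).$$
Thus the Hurwitz move to $(h_2,h_1',h_3)$ performs a mirror mutation at the first entry.

Two Hurwitz moves turn $(h_1,h_2,h_3)$ into $(h_2,h_3,\pi^{-1}h_1\pi)$. By \eqref{eq-fixed} we have $m(\pi^{-1}h_1\pi)=m(h_1)$. Any entry can therefore be brought to the front without changing the three classes, and then mutated.

The triple $(x_1,x_2,x_3)$ gives $(q,-1-q,1)$, which is the mirror mutation of $(1,1,1)$. The claim now follows from Lemma~\ref{lem-unique} by induction on the number of mutations.
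\end{proof}

\subsection{Square-free words}

\begin{lemma}[see \cite{Be,BD}]\label{lem-squarefree}
In the reduced word of an element of $\mathcal S$, neighbouring letters have different indices.
\end{lemma}

\begin{proof}
View $F$ as the fundamental group of a disc with three punctures, based at a boundary point. Choose disjoint cuts $c_j$ from the punctures to the boundary, so that the word of a loop records its signed crossings with the cuts. Hurwitz moves are induced by homeomorphisms of the punctured disc, so every $h\in\mathcal S$ is represented by a simple loop. Choose one with the fewest crossings. Its word is reduced, because otherwise an innermost bigon with a cut could be removed by an isotopy.

Suppose that the loop crosses $c_j$ twice in succession in the same direction. Let $\sigma$ be the segment of $c_j$ between these crossings. Together with the arc of the loop between them, $\sigma$ bounds a disc $\Delta$. This disc contains neither the base point nor any point of the other two cuts. After possibly reversing its orientation, the loop enters $\Delta$ at the second crossing.

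The loop has to leave $\Delta$ to reach the base point. As it is simple, it can only leave through $\sigma$, crossing $c_j$ in the opposite direction. Until then it meets no cut other than $c_j$. So its word is not reduced, a contradiction.
\end{proof}

\begin{lemma}\label{lem-normal}
Every mirror Markov number is equivalent to $1$, to $1+q$, or to $\ell(v)$ for a vector
\begin{equation}\label{eq-normal}
v=(\rho^{\delta_r}g^{\epsilon_r})\cdots(\rho^{\delta_1}g^{\epsilon_1})\,(1,1),
\qquad r\ge1,\quad \delta_i,\epsilon_i\in\{\pm1\}.
\end{equation}
\end{lemma}

\begin{proof}
Let $s$ be the automorphism $x_j\mapsto x_{j+1}$ of $F$, and define
$$\theta(h)=x_1s(h)x_1^{-1}=s(x_3hx_3^{-1}).$$
The triple $(\theta x_1,\theta x_2,\theta x_3)=(x_1x_2x_1^{-1},x_1x_3x_1^{-1},x_1)$ is a Hurwitz triple. Automorphisms of $F$ commute with Hurwitz moves, so $\theta(\mathcal S)=\mathcal S$. Moreover $\phi(s(\omega))=\rho^{-1}\phi(\omega)\rho$ and $\phi(x_1)=\tau\rho$. It follows that $G_{\theta h}=G_h\tau^{-1}$, and hence $m(\theta h)=m(h)$.

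By Proposition~\ref{prop-braid}, a given mirror Markov number is $m(h)$ for some $h\in\mathcal S$. We take $h$ of minimal length in its $\theta$-orbit and write it as a reduced word $\omega x_j\omega^{-1}$. If $\omega$ is empty, then $m(h)$ is equivalent to $1$ or $1+q$.

Otherwise consider the first letter of $\omega$, and recall that $\theta^{-1}h=s^{-1}(x_1^{-1}hx_1)$. If this letter were $x_3^{-1}$ or $x_1$, then $\theta h$ or $\theta^{-1}h$ would be shorter than $h$. If it were $x_3$ or $x_1^{-1}$, then $\theta h$ or $\theta^{-1}h$ would contradict Lemma~\ref{lem-squarefree}. Therefore
$$\omega=x_{i_1}^{-\epsilon_1}\cdots x_{i_r}^{-\epsilon_r},\qquad i_1=2,$$
and neighbouring terms of the sequence $i_1,\dots,i_r,j$ are different. We obtain
$$G_he=(\rho^{j-i_r}g^{\epsilon_r})\cdots(\rho^{i_2-i_1}g^{\epsilon_1})\rho^2e.$$
Since $\rho^3=1$ and $\rho^2e=-(1,1)$, this has the form \eqref{eq-normal} up to sign.
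\end{proof}

\section{Unimodality calculations}\label{sec-cone}

We follow the vector in \eqref{eq-normal} through the product. The relevant formulas are
\begin{align*}
g(A,B)&=(-B,\,A+kB),& \rho(-P,Q)&=-(Q,\,P+Q),\\
g^{-1}(A,B)&=(B+kA,\,-A),& \rho^{-1}(-P,Q)&=(P+Q,\,P).
\end{align*}
Up to sign, the vector alternates between the forms $(A,B)$ and $(-P,Q)$. If we also forget the order of the entries, we start from $\{1,1\}$ and alternate between two steps:
\begin{equation}\label{eq-steps}
\text{(G)}\quad\{A,B\}\mapsto\{A+kB,\,B\},\qquad\qquad
\text{(R)}\quad\{P,Q\}\mapsto\{P+Q,\,P\}.
\end{equation}
In each step, either entry may play either role. The first step is (G) and the last is (R).

Multiplication by $k$ does not preserve unimodality, so we need an extra inequality. The polynomials $\chi_j=q^{-j}+q^{-j+1}+\dots+q^j$, $j\ge0$, form a basis of $\ZZ[k]$. We write $P=\sum_jP_j\chi_j$. Then $P$ has non-negative unimodal coefficients exactly when all $P_j\ge0$. Since $\kappa\chi_0=\chi_1$ and $\kappa\chi_j=\chi_{j-1}+\chi_j+\chi_{j+1}$ for $j\ge1$, we have, for $j\ge1$,
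\begin{equation}\label{eq-chi}
\begin{aligned}
(\kappa P)_0&=P_1,&\qquad(\kappa P)_j&=P_{j-1}+P_j+P_{j+1},\\
(kP)_0&=P_1-P_0,&(kP)_j&=P_{j-1}+P_{j+1}.
\end{aligned}
\end{equation}

\begin{definition}
A pair $\{P,Q\}$ in $\ZZ[k]$ is \emph{good} if all $P_j$ and $Q_j$ are non-negative and
$$\max(P_0,Q_0)\le P_1+Q_1.$$
\end{definition}

\begin{lemma}\label{lem-cone}
A step \textup{(R)} followed by a step \textup{(G)} sends good pairs to good pairs.
\end{lemma}

\begin{proof}
The step (R) gives $\{P+Q,P\}$, and there are two possibilities for (G).

The first is $\{P,Q'\}$ with $Q'=Q+\kappa P$. All $Q'_j$ are non-negative, and $Q'_0=Q_0+P_1$. By \eqref{eq-chi},
$$P_1+Q'_1\ge P_0+2P_1+Q_1.$$
The right hand side is at least $P_0$. It is at least $Q'_0$ because $Q_0\le P_1+Q_1$.

The second is $\{P',Q'\}$ with $P'=\kappa P+kQ$ and $Q'=P+Q$. Here
$$P'_0=P_1+Q_1-Q_0\ge0,$$
and all other coefficients are non-negative by \eqref{eq-chi}. Finally $P'_0\le P_1+Q_1=Q'_1$ and $Q'_0=P_0+Q_0\le P'_1$.
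\end{proof}

\begin{proposition}\label{prop-unimodal}
Every mirror Markov number is equivalent to $A+qB$, where $A$ and $B$ are combinations of the $\chi_j$ with non-negative integer coefficients.
\end{proposition}

\begin{proof}
This is clear for $1$ and $1+q$. Otherwise we use Lemma~\ref{lem-normal}. The first step (G) turns $\{1,1\}$ into the good pair $\{\chi_1,\chi_0\}$. By Lemma~\ref{lem-cone}, the pair is good after every step (G). The final step (R) keeps all $\chi$-coefficients non-negative.
\end{proof}

\section{A strictly convex norm}\label{sec-norm}

In this section $k\ge0$ is a real number, and $M_w$, $T_w$ denote the values at $k$. All $M_w$ are positive by the second relation in \eqref{eq-vieta}. For a superbase with labels $u,v,w$, Equation~\eqref{eq-markov} reads
$$T_wM_uM_v=M_u^2+M_v^2+M_w^2+kM_w(M_u+M_v).$$
Hence $T_w>2$, and we can define $L(w)>0$ by $T_w=2\cosh L(w)$. We extend $L$ to $\QQ^2$ by $L(tw)=|t|L(w)$.

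\begin{lemma}\label{lem-triangle}
If $(u,v)$ is a basis, then $L(u+v)<L(u)+L(v)$.
\end{lemma}

\begin{proof}
Set $w=u+v$. In the variables $T$, Equation~\eqref{eq-markov} becomes
$$T_u^2+T_v^2+T_w^2-T_uT_vT_w=-(k^2+2k)(T_u+T_v+T_w)-3k^2-2k^3\le0.$$
The polynomial $t^2-T_uT_vt+T_u^2+T_v^2-4$ is therefore negative at $t=T_w$. Its roots are $2\cosh(L(u)\pm L(v))$, and $T_w$ lies between them.
\end{proof}

\begin{lemma}\label{lem-branch}
Let $(u,w)$ be a basis. There are numbers $\alpha,\beta>0$ with $\alpha\beta>1$ such that, for all $n\in\ZZ$,
$$L(u+nw)>nL(w)+\log\alpha,\qquad L(u-nw)>nL(w)+\log\beta.$$
For $u=(0,1)$ and $w=(1,0)$ we have $\log\alpha>L(1,0)-\log2$.
\end{lemma}

\begin{proof}
Write $\mu_n=M_{u+nw}$, $W=M_w$ and $\lambda=e^{L(w)}$. By \eqref{eq-vieta},
$$\mu_{n+1}+\mu_{n-1}=T_w\mu_n-kW,\qquad
\mu_{n+1}\mu_{n-1}=\mu_n^2+kW\mu_n+W^2.$$
The first relation gives
$$\mu_n=\frac{\alpha\lambda^n+\beta\lambda^{-n}}{3(1+k)}+\frac{kW}{T_w-2}$$
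for some real $\alpha,\beta$. We insert this into the second relation and compare the terms that do not depend on $n$. The result is
\begin{equation}\label{eq-alphabeta}
\alpha\beta=\frac{(T_w+k)^2}{T_w^2-4}\left(1+\frac{k^2}{T_w-2}\right)>1.
\end{equation}
Since all $\mu_n$ are positive, so are $\alpha$ and $\beta$.

By Lemma~\ref{lem-triangle}, the sequence $L(u+nw)-nL(w)$ is strictly decreasing on $\ZZ$. Its limit for $n\to\infty$ is $\log\alpha$, because $T_{u+nw}=\alpha\lambda^n+O(1)$. This proves the first inequality. The second follows by replacing $w$ with $-w$.

Now let $u=(0,1)$ and $w=(1,0)$. Then $\mu_0=\mu_{-1}$, which gives $\beta=\alpha/\lambda$. Also $\lambda<T_w=2k+3$. From \eqref{eq-alphabeta} we obtain
$$\frac{\alpha^2}{\lambda^2}=\frac{\alpha\beta}{\lambda}>
\frac{9(k+1)^4}{(2k+1)^2(2k+3)(2k+5)}>\frac14.$$
The last inequality holds because $(2k+1)(2k+3)<4(k+1)^2$ and $(2k+1)(2k+5)<9(k+1)^2$.
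\end{proof}

\begin{proposition}\label{prop-norm}
If $y,y'\in\QQ^2$ are linearly independent, then $L(y+y')<L(y)+L(y')$. In particular, $L$ is convex.
\end{proposition}

\begin{proof}
Choose a complete fan with unimodular cones which has $y$, $y'$ and $y+y'$ on its rays. Let $\widetilde L$ be the function that is linear on each cone and agrees with $L$ on the rays.

If $u,w,u'$ are consecutive primitive ray generators, then $u+u'=jw$ for an integer $j$. Lemma~\ref{lem-branch} gives
$$L(u)+L(u')=L(u)+L(u-jw)>jL(w)+\log(\alpha\beta)>jL(w).$$
This says that $\widetilde L$ has a strictly convex bend along the ray of $w$. The restriction of $\widetilde L$ to the segment from $y$ to $y'$ is therefore convex, with a strict bend at the midpoint.
\end{proof}

\begin{corollary}\label{cor-monotone}
Let $w=(a,b)$ and $w'=(a',b')$ lie in $\Sigma$. Then $M_{w'}>M_w$ in each of the following cases.
\begin{enumerate}
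\item $a'>a$, $\ b'<b$ and $a'+b'\ge a+b$.
\item $w'-w=t\,(1-n,n)$, where $t>0$ and $n\ge1$ is an integer with $2^n\le2k+2$.
\end{enumerate}
\end{corollary}

\begin{proof}
It suffices to show that $L(w')>L(w)$.

(1) We have $b'/a'<b/a\le1$, so $w$ lies in the interior of the cone spanned by $(a',b')$ and $(b',a')$. Write $w=s(a',b')+t(b',a')$ with $s,t>0$. Then $s+t=(a+b)/(a'+b')\le1$. Since $L(b',a')=L(a',b')$, Proposition~\ref{prop-norm} gives $L(w)<(s+t)L(w')\le L(w')$.

(2) Let $\alpha$ be as in the last statement of Lemma~\ref{lem-branch}. The function $c\mapsto L(a,c)$ is convex. For a positive integer $N$, its difference quotient between $0$ and $a/N$ is
$$L(N,1)-NL(1,0)>\log\alpha.$$
Hence all its difference quotients on $c\ge0$ are at least $\log\alpha$. Together with the triangle inequality this gives
\begin{align*}
L(w')&\ge L(a,b+tn)-t(n-1)L(1,0)\\
&\ge L(w)+tn\log\alpha-t(n-1)L(1,0)\\
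&>L(w)+t\bigl(L(1,0)-n\log2\bigr).
\end{align*}
Finally, $T_{1,0}=2k+3$ implies $e^{L(1,0)}>2k+2\ge2^n$.
\end{proof}

\section{Proof of Theorems~\ref{thm-main} and~\ref{thm-values}}\label{sec-proof}

\subsection{The polynomials}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Since $m_{a,b}\bar m_{a,b}=M_{a,b}$, the degree of $m_{a,b}$ equals $\deg_kM_{a,b}$. This is $a+b-1$ by Lemma~\ref{lem-leading}.

Consider the representative $A+qB$ of Proposition~\ref{prop-unimodal}. Its coefficients are non-negative. They are non-decreasing up to the exponent $0$ and non-increasing from the exponent $1$ on. So they form a unimodal sequence, and in particular no coefficient vanishes between two non-zero ones. This proves (1).

Equivalent polynomials have the same norm. The class of $m_{a,b}$ therefore determines $T_{a,b}$, and the leading coefficient $2^{a-b}3^b$ of $T_{a,b}$ determines $(a,b)$. The degree formula shows that the entry of largest degree in a mirror triple is the one with the new label. The new label determines the superbase up to symmetry, and with it the triple. This proves (2).
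\end{proof}

\subsection{Their values}

\begin{theorem}\label{thm-general}
Let $k\ge0$ be a real number satisfying one of the following conditions.
\begin{enumerate}
\item[(a)] $k$ is not integral over $\ZZ[1/6]$.
\item[(b)] $k$ is rational and $\operatorname{ord}_2k=-n$ with $n\ge2$.
\item[(c)] $k$ is rational, $\operatorname{ord}_3k=-n$ with $n\ge1$, and $2^n\le2k+2$. If $n=1$, we also require $3k\equiv-1\pmod 3$.
\end{enumerate}
Then the numbers $M_w(k)$, $w\in\Sigma$, are pairwise distinct, and a squared triple is determined by its largest entry at $k$.
\end{theorem}

\begin{proof}
Suppose that $M_w(k)=M_{w'}(k)$ for distinct labels $w=(a,b)$ and $w'=(a',b')$. Then also $T_w(k)=T_{w'}(k)$.

(a) Corollary~\ref{cor-monotone}(1) shows that $a+b\ne a'+b'$. By Lemma~\ref{lem-leading}, the polynomial $T_w-T_{w'}$ has a leading coefficient of the form $\pm2^i3^j$. Its root $k$ is then integral over $\ZZ[1/6]$, a contradiction.

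(b) Let $\nu=-\operatorname{ord}_2$. The values of $\nu$ on the three numbers in \eqref{eq-first} are $n-1$, $2n$ and $3n-1$, and $\nu(k^2+2k)=2n$. Lemma~\ref{lem-valuation} gives
$$\nu(T_{a,b})=(n-1)a+(n+1)b.$$
After possibly exchanging the labels, $w'-w$ is a positive multiple of $(n+1,1-n)$. This contradicts Corollary~\ref{cor-monotone}(1).

(c) Let $\nu=-\operatorname{ord}_3$. The values of $\nu$ on the three numbers in \eqref{eq-first} are $n$, $2n-1$ and $3n-1$. In each case the leading term dominates, with the one exception of $T_{1,1}$ for $n=1$. There we use
$$3T_{1,1}=3k(3k+8)+18\equiv-1\pmod 3.$$
Again $\nu(k^2+2k)=2n\le3n-1$, and Lemma~\ref{lem-valuation} gives
$$\nu(T_{a,b})=na+(n-1)b.$$
After possibly exchanging the labels, $w'-w$ is a positive multiple of $(1-n,n)$. This contradicts Corollary~\ref{cor-monotone}(2).

It remains to see that the largest entry of a triple is the one with the new label. If $X\le\max(Y,Z)$, then $X'=(Y^2+kYZ+Z^2)/X>\max(Y,Z)$. The claim follows by induction on the distance from the root.
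\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-values}]
For every prime $p$ with $\operatorname{ord}_pq\ne0$ we have $\operatorname{ord}_pk=-|\operatorname{ord}_pq|$. If there is such a prime $p\ge5$, then condition (a) holds. Otherwise we may assume, after possibly inverting $q$, that $q=2^i3^j$ with $j\ge0$.

If $|i|\ge2$, then (b) holds. If $|i|\le1$ and $j\ge2$, then $2k>2q\ge3^j>2^j$, so (c) holds. If $|i|=1$ and $j=1$, then $3k$ equals $37/2$ or $13/2$. Both are congruent to $-1$ modulo $3$, so (c) holds again. The remaining values $q=1,2,\frac12,3$ are excluded in the statement.
\end{proof}

\appendix

\section{Explicit computations}\label{app}

\subsection{The first mirror Markov numbers}
Two Hurwitz moves in the first position turn $(x_1,x_2,x_3)$ into $(h,h',x_3)$, where
$$h=x_2^{-1}x_1x_2,\qquad h'=x_2^{-1}x_1^{-1}x_2x_1x_2.$$
Up to sign, the corresponding vectors are
$$\rho^{-1}g\,(1,1)=(k+2,1),\qquad -\rho g\,(k+2,1)=(2k+2,2k+3).$$
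They give the third and fourth rows of the following table.

\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|l|l|}\hline
$(a,b)$ & $m_{a,b}(1)$ & $(A,B)$ & coefficients of $A+qB$\\ \hline
$(1,0)$ & $1$ & $(1,\,0)$ & $1$\\
$(1,1)$ & $2$ & $(1,\,1)$ & $1,1$\\
$(2,1)$ & $5$ & $(k+2,\,1)$ & $1,2,2$\\
$(3,1)$ & $13$ & $(2k+2,\,2k+3)$ & $2,4,5,2$\\
$(3,2)$ & $29$ & $(k+2,\,2k^2+6k+5)$ & $3,8,10,6,2$\\
$(4,1)$ & $34$ & $(2k^2+7k+5,\,2k+3)$ & $2,7,11,10,4$\\ \hline
\end{tabular}
\end{center}

As a check, the mutation from $(2,1,5)$ to $(13,1,5)$ reads
$$(1+q)(2q^{-1}+5+4q+2q^2)=2q^{-1}+7+9q+6q^2+2q^3=1+qM_{2,1},$$
where $M_{2,1}=2k^2+6k+5$. The last two rows of the table have the same degree. They are distinguished by the product of their outer coefficients, which is $2^{a-b}3^{b-1}$ by Lemma~\ref{lem-leading}.

\subsection{A real parameter without uniqueness}
On the Fibonacci and Pell branches of the classical tree one has
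$$m_{13,1}(1)=196418>195025=m_{8,7}(1).$$
So $M_{13,1}-M_{8,7}$ is positive at $k=2$. By Lemma~\ref{lem-leading} the two polynomials have degrees $13$ and $14$ and positive leading coefficients, so their difference is negative for large $k$. It therefore vanishes at some real $k>2$, which corresponds to a real $q>1$. Thus Theorem~\ref{thm-values} does not extend to all real parameters.

\end{document}
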